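# Double soft current at one loop in QCD with massive partons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop QCD current for the emission of two soft gluons, or of a soft quark–antiquark pair, from any number of hard partons with arbitrary masses. This current was previously known only for massless hard partons. Apart from products of single soft currents, it correlates at most two hard partons. For every helicity configuration we give it in full color as an explicit combination of scalar integrals, exact in the dimensional regulator. The integrals belong to one pentagon family, and we evaluate them through finite order in terms of logarithms and dilogarithms. We also give the continuation to incoming and outgoing hard partons. For massive emitters, unlike massless ones, the current changes when a single line is crossed.

## 1 Introduction

When some of the partons in a QCD amplitude become soft, the amplitude factorizes into a universal current acting on a hard amplitude. These currents are the input to soft functions and to infrared subtraction schemes. At N³LO one needs the tree-level triple soft current, the one-loop double soft current and the two-loop single soft current.

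For massless hard partons, the single soft current is known in full color at one loop [1] and two loops [2]. The one-loop double soft current was obtained by Zhu [3]. Catani and Cieri computed the quark-pair case independently [4], and Czakon, Eschment and Schellenberger extended both channels to arbitrary dimension [5].

Less is known for massive hard partons, which are needed for top-quark production. The tree-level double soft current is given in [6], and tree-level gluon currents are now available at all multiplicities [7]. At one loop, the single soft current was computed in [8] and recently brought to closed form [9]. The poles of multiple soft currents follow from the general singularity structure of one-loop amplitudes [10, 4]. A three-loop soft function with one massive line is also known in integrated form [11]. Ref. [5] singled out the massive one-loop double soft current as an open problem, and the recent survey in [7] still lists only the massless case.

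In this work we compute that current. We treat the soft partons as a classical background and transport the quantum field to the far end of each Wilson line. Background fields [12] and the classical representation of tree currents [13, 7] are standard tools. Here they combine the diagrams into a short integrand that can be reduced by hand. The main results are Eqs. (3.6), (3.10)–(3.15) and (3.18)–(3.20), together with the integrals of Section 4.2.

Section 2 fixes the notation and recalls the tree-level currents. Section 3 derives the integrand and presents the results. Section 4 contains the reduction, the master integrals and the checks. Section 5 treats analytic continuation.

## 2 Soft factorization and tree level amplitude

Let the hard partons have momenta $p_i$, with $p_i^2=m_i^2\ge0$, and color charges $\mathbf T_i$. All momenta are outgoing, so incoming partons have negative energy. At leading power the current for soft momenta $q_1,q_2$ is

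$$
\mathbf J=\langle q_1,q_2|\,\mathrm T\prod_iW_i\,|0\rangle,\qquad W_i=P\exp\Big(ig\int_0^\infty dt\;p_i\cdot\mathcal A^\alpha(tp_i)\,\mathbf T_i^\alpha\Big).\tag{2.1}
$$

It acts on a hard amplitude annihilated by $\sum_i\mathbf T_i$. The soft theory has $n_f$ massless flavors, and heavy-quark loops are decoupled. We work in $d=4-2\epsilon$ dimensions with $\mu=1$ and expand in the bare coupling:

$$
\mathbf J=g^2\big(\mathbf J^{(0)}+\lambda\,\mathbf J^{(1)}+\dots\big),\qquad \lambda=\frac{g^2e^{-\epsilon\gamma_E}}{(4\pi)^{2-\epsilon}}.\tag{2.2}
$$

For a pair of lines $i,j$, and with $Q=q_1+q_2$, we use the invariants

$$
\begin{gathered}
s=Q^2,\qquad a_n=2p_i\cdot q_n,\qquad b_n=2p_j\cdot q_n,\qquad c=2p_i\cdot p_j,\\
a=a_1+a_2,\qquad b=b_1+b_2,\qquad \omega=ab-sc .
\end{gathered}\tag{2.3}
$$

The soft gluons have colors $\alpha_n$ and polarizations $\varepsilon_n$, chosen orthogonal to both $q_1$ and $q_2$. We write

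$$
\eta=\varepsilon_1\cdot\varepsilon_2,\qquad A_n=2p_i\cdot\varepsilon_n,\qquad B_n=2p_j\cdot\varepsilon_n,\qquad \varphi_n=a_nB_n-b_nA_n .\tag{2.4}
$$

The tree current is $\prod_iW_i$ evaluated on the classical solution, into which we absorb $g$:

$$
\mathcal A=\sum_n\varepsilon_nT^{\alpha_n}e^{iq_nx}+\frac{\eta\,(q_1-q_2)}{s}\,[T^{\alpha_1},T^{\alpha_2}]\,e^{iQx}.\tag{2.5}
$$

The corresponding terms of the field strength are $if_n$ and $if_{12}$, where

$$
f_n=q_n\wedge\varepsilon_n,\qquad f_{12}=-\frac{2\eta}{s}\,q_1\wedge q_2-\varepsilon_1\wedge\varepsilon_2,\qquad (x\wedge y)_{\mu\nu}=x_\mu y_\nu-y_\mu x_\nu .
$$

The coefficients of $\mathbf T_i^{\alpha_n}$ and $\mathbf T_i^{\alpha_1}\mathbf T_i^{\alpha_2}$ in $W_i$ are

$$
w_i(n)=-\frac{A_n}{a_n},\qquad w_i(12)=\frac{A_1A_2}{a_1a}-\frac{\eta\,(a_1-a_2)}{sa}.\tag{2.6}
$$

Hence $\mathbf J^{(0)}(q_n)=\sum_iw_i(n)\mathbf T_i^{\alpha_n}$ and

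$$
\mathbf J^{(0)}(q_1,q_2)=\mathbf J^{(0)}(q_1)\mathbf J^{(0)}(q_2)-\sum_iw_i(21)\,[\mathbf T_i^{\alpha_1},\mathbf T_i^{\alpha_2}].
$$

The color-ordered soft factor is $\mathcal S=w_i(12)-w_i(1)w_j(2)+w_j(21)$.

For a soft quark $q_1$ and antiquark $q_2$, put $J^\mu=\bar u\gamma^\mu v$, $A=2p_i\cdot J$ and $B=2p_j\cdot J$. Then

$$
\mathbf J^{(0)}=-\sum_it^\alpha\mathbf T_i^\alpha\,\frac{A}{sa},\qquad \mathcal S=\frac1s\Big(\frac Aa-\frac Bb\Big).\tag{2.7}
$$

For helicity amplitudes we use $e^\mu=\frac12\langle2|\gamma^\mu|1]$ and $\bar e^\mu=\frac12\langle1|\gamma^\mu|2]$, with $e\cdot\bar e=-s/2$. We compute three cases:

| Case | Substitution | Factor giving the normalized amplitude |
|---|---|---|
| $++$ | $(\varepsilon_1,\varepsilon_2)=(e,\bar e)$ | $-2/\langle12\rangle^2$ |
| $+-$ | $(\varepsilon_1,\varepsilon_2)=(e,e)$ | $-2/s$ |
| $q\bar q$ | $J=e$ | $2$ |

The other helicities follow from parity. In all three cases $A=2e\cdot p_i$ and $B=2e\cdot p_j$, and a bar denotes $e\leftrightarrow\bar e$. For four-dimensional vectors $x,y$, completeness gives

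$$
2(e\cdot x)(\bar e\cdot y)+2(\bar e\cdot x)(e\cdot y)=2(q_1\cdot x)(q_2\cdot y)+2(q_2\cdot x)(q_1\cdot y)-s\,x\cdot y .\tag{2.8}
$$

In particular,

$$
A\bar A=a_1a_2-sm_i^2,\qquad B\bar B=b_1b_2-sm_j^2,\qquad A\bar B+\bar AB=a_1b_2+a_2b_1-sc .\tag{2.9}
$$

## 3 Double soft current at one loop

### 3.1 Setup

Write the gauge field as $\mathcal A+\chi$ and quantize $\chi$ in background Feynman gauge. Let $W_i(\infty,t)$ be the background Wilson line from $tp_i$ to infinity. Then, exactly,

$$
W_i[\mathcal A+\chi]=P\exp\Big(i\int_0^\infty dt\;p_i\cdot\hat\chi(t)\Big)\,W_i[\mathcal A],\qquad \hat\chi(t)=W_i(\infty,t)\,\chi(tp_i)\,W_i(\infty,t)^{-1}.\tag{3.1}
$$

Through one loop the currents are therefore generated by $(1+\lambda\mathbf X)\prod_iW_i[\mathcal A]$. The operator $\mathbf X$ has three parts:

1. a propagator of $\hat\chi$ joining two lines;
2. a propagator of $\hat\chi$ with both ends on one line;
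3. the one-loop expectation value of $\hat\chi$, attached to one line.

This holds for any number of soft partons. At zeroth order in the background all three parts are scaleless.

For two soft partons we need the denominators, each with $+i0$,

$$
D_0=(k+q_1)^2,\quad D_1=k^2,\quad D_2=(k-q_2)^2,\quad D_i=2p_i\cdot(k+q_1),\quad D_j=-2p_j\cdot(k-q_2).\tag{3.2}
$$

For a subset $S$ of them, define

$$
\langle n\rangle_S=\int_k\frac{n}{\prod_{r\in S}D_r},\qquad \int_k=e^{\epsilon\gamma_E}\!\int\frac{d^dk}{i\pi^{d/2}},\qquad I_S=\langle1\rangle_S .
$$

We write $\hat I_S$ for the scalar integral in $d+2$ dimensions, with measure $e^{\epsilon\gamma_E}d^{d+2}k/(i\pi^{d/2+1})$.

The propagator of $\chi$ is $-i[(i\partial+\mathcal A)^2+2iF]^{-1}$ in the adjoint representation. Expanding it with Eq. (2.5) gives the Lorentz matrices

$$
V_n=\kappa_n+2f_n,\qquad V_{12}=\eta\Big(\frac{D_0+D_2-2D_1}{s}-2\Big)+2f_{12},\qquad \kappa_n=2\varepsilon_n\cdot k .\tag{3.3}
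$$

The transport factors in Eq. (3.1) supply $w_i(1),w_i(12)$ at one end, and $-w_j(2),w_j(21)$ at the other. The color ordering $(1,2)$ has color factor $f^{\alpha_1\beta\rho}f^{\alpha_2\gamma\rho}\mathbf T_i^\beta\mathbf T_j^\gamma$ and integrand

$$
\Phi_{ij}=p_i\cdot\left[\frac{\big(V_1+w_i(1)D_0\big)\big(V_2-w_j(2)D_2\big)}{D_0D_1D_2}+\frac{V_{12}}{D_0D_2}+\frac{w_i(12)}{D_2}+\frac{w_j(21)}{D_0}\right]\cdot p_j .\tag{3.4}
$$

The integrals along the two lines give $2i/D_i$ and $2i/D_j$, wherever the soft gluons are attached. If both ends lie on line $i$, the ordered integral replaces $D_j$ by $a$. We thus obtain

$$
K_{ij}=\int_k\frac{4\Phi_{ij}}{D_iD_j},\qquad K_i=\int_k\frac{4\Phi_{ii}}{aD_i},\qquad K_j=\int_k\frac{4\Phi_{jj}}{bD_j}.\tag{3.5}
$$

The second-order part of $\mathbf X$ acts directly on the hard amplitude. We may therefore use $\mathbf T_i^\beta\mathbf T_i^\gamma=-\sum_{j\ne i}\mathbf T_i^\beta\mathbf T_j^\gamma$ in it. The current becomes

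$$
\begin{aligned}
\mathbf J^{(1)}(q_1,q_2)={}&\mathbf J^{(1)}(q_1)\mathbf J^{(0)}(q_2)+\mathbf J^{(1)}(q_2)\mathbf J^{(0)}(q_1)\\
&+\sum_{i\ne j}f^{\alpha_1\beta\rho}f^{\alpha_2\gamma\rho}\,\mathbf T_i^\beta\mathbf T_j^\gamma\,\mathcal K_{ij}+\sum_iif^{\alpha_1\alpha_2\beta}\,\mathbf T_i^\beta\,\Pi_i,\\
\mathcal K_{ij}={}&K_{ij}-K_i-K_j,\\
\Pi_i={}&-\frac{\eta\,(a_1-a_2)}{sa}\,\frac{(1-\epsilon)C_A-2T_Fn_f}{(1-\epsilon)(3-2\epsilon)}\;\epsilon I_{02}.
\end{aligned}\tag{3.6}
$$

The operator ordering is that of [3, 5]. The term $\Pi_i$ is derived in Appendix A.

The single soft current comes from the first-order part of $\mathbf X$. Setting $q_2=0$ in Eq. (3.2), it is

$$
\mathbf J^{(1)}(q_1)=-2\sum_{i<j}if^{\alpha_1\beta\gamma}\,\mathbf T_i^\beta\mathbf T_j^\gamma\Big[\langle c\kappa_1+\varphi_1\rangle_{01ij}-\frac{cA_1}{a_1}I_{1ij}+\frac{cB_1}{b_1}I_{0ij}\Big].\tag{3.7}
$$

This is the known current of [8, 9]. Its single-line part vanishes because $\langle\kappa_1\rangle_{01i}=(A_1/a_1)I_{1i}$.

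Contracting the Lorentz indices in Eq. (3.4) gives, for any polarizations,

$$
\begin{aligned}
\tfrac12K_{ij}={}&\big\langle c\kappa_1\kappa_2+\varphi_2\kappa_1+\varphi_1\kappa_2-2\eta a_1b_2-sA_1B_2\big\rangle_{012ij}\\
&-\frac{A_1}{a_1}\langle c\kappa_2+\varphi_2\rangle_{12ij}+\frac{B_2}{b_2}\langle c\kappa_1+\varphi_1\rangle_{01ij}\\
&-\frac{2\eta}{s}\big\langle c(D_1+s)+a_1b_2-a_2b_1\big\rangle_{02ij}-(A_1B_2-A_2B_1)I_{02ij}\\
&-\frac{cA_1B_2}{a_1b_2}I_{1ij}+\frac ca\Big(\frac{A_1A_2}{a_1}+\frac{2\eta a_2}{s}\Big)I_{2ij}+\frac cb\Big(\frac{B_1B_2}{b_2}+\frac{2\eta b_1}{s}\Big)I_{0ij}.
\end{aligned}\tag{3.8}
$$

For a single line we also use $\langle\kappa_n\rangle_{01i}=(A_n/a_1)I_{1i}$, $\langle\kappa_n\rangle_{12i}=(A_n/a_2)(I_{2i}-I_{1i})$ and Eq. (4.8). This gives

$$
\begin{aligned}
\tfrac a2K_i={}&2m_i^2\langle\kappa_1\kappa_2\rangle_{012i}-(2\eta a_1a_2+sA_1A_2)I_{012i}\\
&-\frac{4m_i^2\eta}{s}\Big[\langle D_1+s\rangle_{02i}-\frac{a_2}{a}I_{2i}\Big]-\frac{2\epsilon A_1A_2}{1-2\epsilon}I_{12i}.
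\end{aligned}\tag{3.9}
$$

### 3.2 Results for double soft gluons

Let $\kappa=2e\cdot k$, and define

$$
\begin{gathered}
\Lambda=b_2A+a_1B,\qquad \phi_n=a_nB-b_nA,\qquad \phi=\phi_1+\phi_2,\\
\tau=a_1b_2-A\bar B,\qquad \nu_\pm=a_1b_2-a_2b_1\pm(A\bar B-\bar AB).
\end{gathered}
$$

A prime denotes the reflection

$$
a_1\leftrightarrow b_2,\quad a_2\leftrightarrow b_1,\quad m_i\leftrightarrow m_j,\quad A\leftrightarrow B,\quad \bar A\leftrightarrow\bar B,
$$

together with $0\leftrightarrow2$ and $i\leftrightarrow j$ in the labels of the integrals. It is applied after an expression has been written in terms of scalar integrals. In the $++$ case the prime also exchanges barred and unbarred quantities.

The reduction, carried out in Section 4.1, gives exactly in $\epsilon$

$$
\boxed{\;\mathcal K_{ij}=2\Big[h_i\,\mathcal B_i+h_j\,\mathcal B_j+h_{02}\,I_{02ij}+\epsilon\,h_5\,\hat I_{012ij}+\mathcal R+\mathcal R'\Big]\;}\tag{3.10}
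$$

with

$$
\begin{aligned}
&\mathcal B_i=sa_1I_{012i}+ab_2I_{12ij},\qquad \mathcal B_j=sb_2I_{012j}+a_1b\,I_{01ij},\\
&h_i=u_i+\theta_i,\qquad h_j=u_j+\theta_j,\qquad u_j=u_i',\qquad \theta_j=\theta_i',\\
&h_{02}=\omega u_i+ab\,\theta_i+\frac{2sm_i^2b_2}{a_1}\,u_j,\qquad h_5=2(a_1b\,u_i+ab_2u_j-h_{02})+h_* .
\end{aligned}\tag{3.11}
$$

For equal helicities,

$$
\begin{aligned}
u_i&=\frac1{2a_1b_2}\Big[\tau+\frac{sm_i^2b_2\bar B}{\bar\Lambda}-\frac{sm_j^2a_1A}{\Lambda}\Big],\qquad \theta_i=-\frac{sm_i^2}{aa_1},\qquad h_*=-sc,\\
\mathcal R^{++}&=-\frac{cA}{a_1}\langle\bar\kappa\rangle_{12ij}+c(1+\theta_i)I_{2ij}-\frac c2\Big(1+\frac{A\bar B}{a_1b_2}\Big)I_{1ij}-\frac{2\epsilon sm_i^2}{a}\Big[\hat I_{012i}+\frac{I_{12i}}{1-2\epsilon}\Big].
\end{aligned}\tag{3.12}
$$

For opposite helicities,

$$
\begin{aligned}
u_i={}&-\frac{A^2B}{2a_1\Lambda}+\frac{a_1\phi-A\bar AB}{2a_1\bar\Lambda},\qquad \theta_i=\frac{A^2}{aa_1},\qquad h_*=4AB-\frac{sc\Lambda}{\bar\Lambda},\\
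\mathcal R^{+-}={}&\frac c{\bar\Lambda}\Big\{sa_1\langle\kappa\rangle_{012i}+ab_2\langle\kappa\rangle_{12ij}+\Big[(a_1b_1-a_2b_2)A-\frac{a_1-a_2}{2}\Lambda\Big]Z_i\\
&\qquad+\frac\Lambda4\big(2I_{1ij}-2I_{2ij}+sI_{02ij}\big)\Big\}-\frac{cA}{a_1}\langle\kappa\rangle_{12ij}+c\,\theta_iI_{2ij}\\
&-\frac{cAB}{2a_1b_2}I_{1ij}-\frac{2m_i^2}{a}\langle\kappa^2\rangle_{012i}+\frac{2\epsilon A^2}{(1-2\epsilon)a}I_{12i}.
\end{aligned}\tag{3.13}
$$

The remaining symbols are the following combinations of scalar integrals:

$$
\begin{aligned}
\langle\kappa\rangle_{012i}&=\frac{sa_1I_{012i}-sI_{012}+a_2I_{12i}-a_1I_{01i}+(a_1-a_2)I_{02i}}{2\bar A},\\
\langle\kappa\rangle_{12ij}&=\frac{s\,(a_2I_{12i}+b_2I_{12j}-ab_2I_{12ij})+\nu_-(I_{1ij}-I_{2ij})}{2\bar\phi_2},\\
\langle\kappa^2\rangle_{012i}&=\frac{sa_1}{\bar A}\langle\kappa\rangle_{012i}+\frac A{2\bar A}\Big[(a_1-a_2)\hat Z_i+sI_{02i}+I_{2i}-2I_{1i}-2\epsilon s\hat I_{012i}\Big].
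\end{aligned}\tag{3.14}
$$

The integral $\langle\bar\kappa\rangle_{12ij}$ follows from the second line by $\nu_-\to\nu_+$ and $\bar\phi_2\to\phi_2$. Finally,

$$
\begin{aligned}
\begin{pmatrix}Z_i\\ Z_j\end{pmatrix}&=\begin{pmatrix}a^2-4sm_i^2&ab-2sc\\ ab-2sc&b^2-4sm_j^2\end{pmatrix}^{-1}\begin{pmatrix}a\,(I_{2ij}-I_{0ij}+sI_{02ij})-2sI_{02j}\\ b\,(I_{2ij}-I_{0ij}-sI_{02ij})+2sI_{02i}\end{pmatrix},\\
\hat Z_i&=\frac{a\,(I_{2i}+sI_{02i})-2sI_{02}}{a^2-4sm_i^2}.
\end{aligned}\tag{3.15}
$$

The integrals $\hat I_{012i}$ and $\hat I_{012ij}$ are finite, so they drop out as $\epsilon\to0$.

These formulae hold in the 't Hooft–Veltman scheme. Conventional dimensional regularization adds one component, in which both polarizations lie in the extra dimensions. It is given by Eqs. (3.8) and (3.9) with $A_n=B_n=0$ and $\langle\kappa_1\kappa_2\rangle_S=-2\eta\hat I_S$. The scalar pentagon that then appears is reduced by Eq. (4.5).

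### 3.3 Results for double soft quarks

The background now contains the two spinor plane waves and the gluon field $t^\alpha J^\mu e^{iQx}/s$. Integrating out the quark fluctuation adds the vertex $(t^\beta t^\gamma)\,\bar u\gamma_\mu\!\not{k}\,\gamma_\nu v/D_1$, and its transpose, to the propagator of $\chi$.

The background gluon enters through the first-order vertex and the transport factors. Its color factor is $-[t^\beta,t^\gamma]$. With $\kappa=2J\cdot k$, the coefficient of $t^\beta t^\gamma\mathbf T_i^\beta\mathbf T_j^\gamma$ is therefore

$$
4\Phi_{ij}=\frac{4\,\bar u\!\not{p}_i\!\not{k}\!\not{p}_jv}{D_0D_1D_2}-\frac2s\Big[\frac{c\kappa+aB-bA}{D_0D_2}-\frac{cA}{aD_2}+\frac{cB}{bD_0}\Big].\tag{3.16}
$$

Equation (3.5) applies unchanged. On a single line, $2\bar u\!\not{p}_i\!\not{k}\!\not{p}_iv=A(D_i-a_1)-m_i^2\kappa$, so

$$
\tfrac a2K_i=A\,(I_{012}-a_1I_{012i})-m_i^2\langle\kappa\rangle_{012i}-\frac{2m_i^2}{s}\Big[\langle\kappa\rangle_{02i}-\frac AaI_{2i}\Big].\tag{3.17}
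$$

The current is

$$
\mathbf J^{(1)}=\sum_{i\ne j}t^\beta t^\gamma\,\mathbf T_i^\beta\mathbf T_j^\gamma\,\mathcal K_{ij}+\Pi_q\,\mathbf J^{(0)},\tag{3.18}
$$

where, from Appendix A,

$$
\Pi_q=I_{02}\Big[C_A\frac{13-8\epsilon}{2(3-2\epsilon)}-4T_Fn_f\frac{1-\epsilon}{3-2\epsilon}-\Big(C_F-\frac{C_A}2\Big)\frac{2-\epsilon+2\epsilon^2}{\epsilon}\Big].\tag{3.19}
$$

The function $\mathcal K_{ij}$ is again given by Eqs. (3.10) and (3.11), with two changes. The prime now includes an overall minus sign, and $h_{02}$ has the additional term $-m_i^2B/a_1$. The coefficients are

$$
\begin{aligned}
u_i&=-\frac1{2s}\Big(\frac{AB}{\Lambda}+\frac{a_1b_2}{\bar\Lambda}\Big),\qquad \theta_i=\frac A{sa},\qquad h_*=\frac2s(b_1A-a_2B),\\
\mathcal R^{q\bar q}&=-\frac AaI_{012}-\frac{cA}{s}\Big(Z_i-\frac{I_{2ij}}a\Big)+\frac{m_i^2}{a}\Big[\langle\kappa\rangle_{012i}+\frac{2A}s\Big(\hat Z_i-\frac{I_{2i}}a\Big)\Big].
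\end{aligned}\tag{3.20}
$$

In all three cases $h_i+h_j=\mathcal S$.

## 4 Reduction and master integrals

### 4.1 Tensor reduction

Let $k_\epsilon$ be the $(-2\epsilon)$-dimensional part of $k$, so that $\langle k_\epsilon^2\rangle_S=\epsilon\hat I_S$. Equation (2.8) gives

$$
\begin{aligned}
\kappa\bar\kappa&=(D_0-D_1)(D_1-D_2)-sD_1+sk_\epsilon^2,\\
A\bar\kappa+\bar A\kappa&=P_i\equiv s(a_1-D_i)+a_2D_0+(a_1-a_2)D_1-a_1D_2,\\
B\bar\kappa+\bar B\kappa&=P_j\equiv s(D_j-b_2)+b_2D_0+(b_1-b_2)D_1-b_1D_2 .
\end{aligned}\tag{4.1}
$$

**Rank-two pentagons.** The constant terms cancel in the combination

$$
\Lambda\bar\kappa+\bar\Lambda\kappa=b_2P_i+a_1P_j=s(a_1D_j-b_2D_i)+ab_2D_0+(a_1b_1-a_2b_2)D_1-a_1bD_2 .\tag{4.2}
$$

Hence both rank-two pentagons reduce directly to integrals with fewer propagators, up to $\hat I_{012ij}$:

$$
\begin{aligned}
\langle\kappa\bar\kappa\rangle_{012ij}&=I_{0ij}+I_{2ij}-I_{1ij}-\langle D_1+s\rangle_{02ij}+\epsilon s\hat I_{012ij},\\
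\bar\Lambda\langle\kappa^2\rangle_{012ij}&=\big\langle\kappa\,(b_2P_i+a_1P_j)\big\rangle_{012ij}-\Lambda\langle\kappa\bar\kappa\rangle_{012ij}.
\end{aligned}\tag{4.3}
$$

**Linear pentagons.** Write $\tilde x=-x-i0$ for each invariant. With Feynman parameters $z_r$, set to zero for $r\notin S$,

$$
\begin{aligned}
I_S&=(-1)^{|S|}e^{\epsilon\gamma_E}\Gamma\big(|S|-\tfrac d2\big)\int_0^\infty\prod_{r\in S}dz_r\;\delta(1-z_0-z_1-z_2)\,\mathcal F^{\,d/2-|S|},\\
\mathcal F&=m_i^2z_i^2+m_j^2z_j^2+\tilde c\,z_iz_j+\tilde s\,z_0z_2+z_i(\tilde a_1z_1+\tilde az_2)+z_j(\tilde b_2z_1+\tilde bz_0)\equiv-\tfrac12z^{T}Yz .
\end{aligned}\tag{4.4}
$$

In a linear numerator we may replace $k\to-z_0q_1+z_2q_2-z_ip_i+z_jp_j$ and $1\to z_0+z_1+z_2$. The numerator then has the form $\sum_rn_rz_r$.

We now use the integration-by-parts identity in parameter space of [14]. It follows by integrating the $z_r$-derivatives of $(z_0+z_1+z_2)^{4-d}\mathcal F^{d/2-4}$ projectively. If $Yy=n$, then

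$$
\Big\langle\sum_rn_rz_r\Big\rangle_{012ij}=\sum_ry_r\,I_{012ij\setminus r}-2\epsilon\,(y_0+y_1+y_2)\,\hat I_{012ij}.\tag{4.5}
$$

The linear pentagon numerators in $\frac12K_{ij}$ are:

| Case | Numerator | $(n_0,n_1,n_2,n_i,n_j)$ |
|---|---|---|
| $++$ | $s\tau+\bar\phi_2\kappa+\phi_1\bar\kappa$ | $(s\tau,\;s\tau,\;s\tau,\;-\bar\phi_2A-\phi_1\bar A,\;\bar\phi_2B+\phi_1\bar B)$ |
| $+-$ | $-sAB+\phi\kappa$ | $(-sAB,\;-sAB,\;-sAB,\;-\phi A,\;\phi B)$ |
| $q\bar q$ | $2\bar u\!\not{p}_i\!\not{k}\!\not{p}_jv$ | $(-a_1B,\;0,\;b_2A,\;-m_i^2B,\;m_j^2A)$ |

By Eq. (2.9), $\Lambda\bar\Lambda=a_1b_2\omega-s(m_i^2b_2^2+m_j^2a_1^2)$. The solution of $Yy=n$ is

$$
\begin{gathered}
2\Lambda\bar\Lambda\,y_j=n_1(a_1\omega-2sm_i^2b_2)+a_1(ab_2n_0-a_1bn_2)-sa_1(b_2n_i-a_1n_j),\\
y_i=\frac{n_1-b_2y_j}{a_1},\qquad y_2=\frac{n_0-by_j}{s},\qquad y_0=\frac{n_2-ay_i}{s},\\
y_1=\frac{n_i-ay_2+2m_i^2y_i-cy_j}{a_1}.
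\end{gathered}\tag{4.6}
$$

Inserting the table and using Eq. (2.9) gives $y_j=sa_1u_i$ and $y_i=sb_2u_j$, with the $u$'s of Section 3. In the $++$ case the needed identities are

$$
b_2(\tau A+a_1\phi_1)=\tau\Lambda-sm_j^2a_1A,\qquad \tau\bar A+a_1\bar\phi_2=sm_i^2\bar B .
$$

**Boxes and triangles.** A linear function of $k$ integrates to zero if it vanishes on the external momenta of the integral. This applies to $A\bar\kappa-\bar A\kappa$ in the box $012i$. It also applies to $\phi_2\bar\kappa-\bar\phi_2\kappa+(A\bar B-\bar AB)(D_1-D_2)$ in the box $12ij$.

Combining these two relations with $P_i$ and with $a_2P_j-b_2P_i=\phi_2\bar\kappa+\bar\phi_2\kappa$, respectively, gives the first two lines of Eq. (3.14). The third line follows from $\bar A\kappa^2=\kappa P_i-A\kappa\bar\kappa$.

For the box $02ij$ put $L=2k+q_1-q_2$. Then

$$
Q\cdot L=D_0-D_2,\qquad p_i\cdot L=D_i-\frac a2,\qquad p_j\cdot L=\frac b2-D_j .
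$$

Up to a multiple of $Q$, $\langle L\rangle_{02ij}=2Z_ip_i+2Z_jp_j$. Contracting with the parts of $p_i$ and $p_j$ orthogonal to $Q$ gives Eq. (3.15). Consequently

$$
\begin{aligned}
\langle\kappa\rangle_{02ij}&=AZ_i+BZ_j,\\
2\langle D_1+s\rangle_{02ij}&=I_{0ij}+I_{2ij}+sI_{02ij}-(a_1-a_2)Z_i-(b_1-b_2)Z_j .
\end{aligned}\tag{4.7}
$$

The same relations hold for the triangle $02i$ if we delete the label $j$, set $Z_j=0$ and replace $Z_i$ by $\hat Z_i$.

**Assembly.** We substitute these results into Eqs. (3.8), (3.9), (3.16) and (3.17).

- The coefficient of $I_{012i}$ is $y_j+sa_1\theta_i=sa_1h_i$. The second term comes from $-K_i$.
- The coefficient of $I_{12ij}$ is $y_0-A_1\varphi_2/a_1$ for gluons and $y_0$ for quarks. In each case it equals $ab_2h_i$.
- The coefficient $h_{02}$ equals $y_1+\nu_-$, $y_1$ and $y_1-\phi/s$ in the three cases.
- The terms in $\hat I_{012ij}$ from Eqs. (4.3) and (4.5) add up to $\epsilon h_5$.

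The coefficients in $\mathcal B_j$ follow by reflection, and the remaining terms are $\mathcal R+\mathcal R'$. This establishes Eq. (3.10).

### 4.2 Master integrals

We list one integral from each pair related by reflection. Define

$$
N=e^{\epsilon\gamma_E}\Gamma(1-\epsilon)\Gamma(1+2\epsilon),\qquad c_\epsilon=e^{\epsilon\gamma_E}\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)},\qquad \mathcal T_i(x)=\frac{N}{2\epsilon^2}\Big(\frac{\tilde x}{m_i}\Big)^{-2\epsilon},
$$

with $\mathcal T_i=0$ if $m_i=0$. In Eq. (4.4) put $z_i=r$ and $z_j=rt$, and use

$$
\int_0^\infty dr\,r^{n-1}(Mr^2+\Omega r)^{-\nu}=M^{\nu-n}\,\Omega^{n-2\nu}\,\mathrm B(n-\nu,2\nu-n).
$$

The simplest integrals are then, exactly in $\epsilon$, $I_{0i}=0$ and

$$
\begin{gathered}
sI_{012}=\frac{c_\epsilon\tilde s^{-\epsilon}}{\epsilon^2},\qquad I_{02}=\frac{\epsilon\,sI_{012}}{1-2\epsilon},\qquad a_1I_{01i}=\mathcal T_i(a_1),\qquad a_2I_{12i}=\mathcal T_i(a)-\mathcal T_i(a_1),\\
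m_i^2I_{1i}=\frac{\epsilon\,a_1\mathcal T_i(a_1)}{1-2\epsilon},\qquad m_i^2I_{2i}=\frac{\epsilon\,a\,\mathcal T_i(a)}{1-2\epsilon}.
\end{gathered}\tag{4.8}
$$

Let $M=m_i^2+\tilde ct+m_j^2t^2$ and $(\Omega_0,\Omega_1,\Omega_2)=(\tilde bt,\ \tilde a_1+\tilde b_2t,\ \tilde a)$. The same formula gives

$$
I_{nij}=-\frac N{2\epsilon}\int_0^\infty dt\,M^{\epsilon-1}\Omega_n^{-2\epsilon},\qquad I_{01ij}=-\frac N\epsilon\int_0^\infty dt\,M^\epsilon\,\frac{\Omega_0^{-1-2\epsilon}-\Omega_1^{-1-2\epsilon}}{\Omega_1-\Omega_0}.\tag{4.9}
$$

The expansions below hold up to $\mathcal O(\epsilon)$ and are derived in Appendix B. We abbreviate

$$
\mathcal L(x)=\mathrm{Li}_2(1-x),\qquad \ell=\ln\frac{\tilde b_2}{\tilde b},\qquad X=\frac{\tilde s\tilde c}{\tilde a\tilde b}.
$$

For $m_i>0$ and any $m_j$, factorize $M=m_i^2(1+r_+t)(1+r_-t)$. Then

$$
\begin{aligned}
I_{02i}&=-\int_0^\infty dt\,\frac{\ln[t(m_i^2t+\tilde a)/\tilde s]}{t(m_i^2t+\tilde a)-\tilde s},\\
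sa_1I_{012i}&=N\Big(\frac{\tilde a_1}{m_i}\Big)^{-2\epsilon}\Big[\frac3{2\epsilon^2}+\frac1\epsilon\ln\frac{\tilde a\tilde a_1}{m_i^2\tilde s}+2\mathcal L\Big(\frac{\tilde a_1}{\tilde a}\Big)-7\zeta_2\Big],\\
a_1b\,I_{01ij}&=N\Big(\frac{\tilde a_1}{m_i}\Big)^{-2\epsilon}\Big[\frac1{2\epsilon^2}+\frac\ell\epsilon-2\mathcal L\Big(\frac{\tilde b_2}{\tilde b}\Big)-2\zeta_2+\sum_\pm\mathcal L\Big(\frac{r_\pm\tilde a_1}{\tilde b_2}\Big)\Big].
\end{aligned}\tag{4.10}
$$

For $m_i=0$ and any $m_j$,

$$
\begin{aligned}
aI_{02i}&=-sI_{012},\qquad sa_1I_{012i}=2c_\epsilon\Big(\frac{\tilde a}{\tilde s\tilde a_1}\Big)^{\epsilon}\Big[\frac1{\epsilon^2}+\mathcal L\Big(\frac{\tilde a_1}{\tilde a}\Big)\Big],\\
a_1b\,I_{01ij}&=N\Big(\frac{\tilde a_1\tilde b}{\tilde c}\Big)^{-\epsilon}\Big[\frac1{\epsilon^2}+\frac\ell\epsilon-\frac{\ell^2}2-2\mathcal L\Big(\frac{\tilde b_2}{\tilde b}\Big)-2\zeta_2+\mathcal L\Big(\frac{m_j^2\tilde a_1}{\tilde c\,\tilde b_2}\Big)\Big].
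\end{aligned}\tag{4.11}
$$

The first line is known from [3].

For two massive lines,

$$
I_{nij}=-\frac12\int_0^\infty\frac{dt}M\Big[\frac1\epsilon+\ln\frac M{\Omega_n^2}\Big],\qquad I_{02ij}=\int_0^\infty dt\,\frac{\ln[\tilde sM/(\tilde a\tilde bt)]}{\tilde sM-\tilde a\tilde bt}.\tag{4.12}
$$

For $m_i>0$ and $m_j=0$,

$$
\begin{aligned}
cI_{2ij}&=-\mathcal T_i(a),\qquad cI_{1ij}=\frac N2\Big(\frac{m_i\tilde b_2}{\tilde c}\Big)^{-2\epsilon}\Big[\frac1{\epsilon^2}+2\mathcal L\Big(\frac{\tilde a_1\tilde c}{m_i^2\tilde b_2}\Big)\Big],\\
cI_{0ij}&=\frac N2\Big(\frac{m_i\tilde b}{\tilde c}\Big)^{-2\epsilon}\Big[\frac1{\epsilon^2}+2\zeta_2\Big],\qquad \omega I_{02ij}=\Big(\frac{\tilde a}{m_i}\Big)^{-2\epsilon}\Big[\frac{\ln X}\epsilon+2\mathcal L(X)\Big].
\end{aligned}\tag{4.13}
$$

The integrals with two massless lines are those of [3].

Each one-dimensional integral in Eqs. (4.10) and (4.12) has a quadratic denominator and logarithms of linear factors. It is therefore a finite sum of the expressions

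$$
\begin{aligned}
\int_0^\infty\frac{dt}{(t+x)(t+y)}&=\frac{\ln y-\ln x}{y-x},\\
\int_0^\infty\frac{dt\,\ln(t+r)}{(t+x)(t+y)}&=\frac{\frac12\ln^2y-\frac12\ln^2x+\mathcal L(r/y)-\mathcal L(r/x)}{y-x}.
\end{aligned}\tag{4.14}
$$

Where a root lies on the contour, the full integrand is regular, and the root may be displaced to either side.

### 4.3 Checks

The following checks were made by hand. We have not compared with a numerical evaluation of a full one-loop amplitude.

- **Single emission.** Projecting $k$ onto $q_1,p_i,p_j$ in Eq. (3.7) reproduces the master-integral form of the current of [8], as written in Eq. (10) of [9]. The overall sign follows our convention for the tree current.

- **Poles for massive lines.** By [10], the poles of a one-loop amplitude are $\sum_{k<l}\mathbf T_k\cdot\mathbf T_l\,\mathcal V_{kl}$ plus color-diagonal terms. For the pairs that occur here,
$$
\mathcal V_{12}=2sI_{012},\qquad \mathcal V_{i1}=2\mathcal T_i(a_1),\qquad \mathcal V_{2j}=2\mathcal T_j(b_2),\qquad \mathcal V_{ij}=\frac c\epsilon\int_0^\infty\frac{dt}M .
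$$
Soft factorization and color conservation then require
$$
\mathcal K_{ij}=\mathcal S\,(\mathcal V_{i1}+\mathcal V_{12}+\mathcal V_{2j}-\mathcal V_{ij})+\mathcal O(\epsilon^0).\tag{4.15}
$$
For quarks, $\mathcal V_{12}$ is omitted because it is contained in $\Pi_q$. In our result both $\mathcal B_i$ and $\mathcal B_j$ have the poles of $sI_{012}+\mathcal T_i(a_1)+\mathcal T_j(b_2)$. The combinations (3.14), $Z_i$, $Z_j$ and $\hat Z_i-I_{2i}/a$ are finite. The three $I_{nij}$ share one pole, and their explicit coefficients in $\mathcal R+\mathcal R'$ sum to $c\,\mathcal S$. Since $h_i+h_j=\mathcal S$, Eq. (4.15) holds in all three cases.

- **Massless partons.** For $m_i=m_j=0$ the equal-helicity result collapses to
$$
\mathcal K_{ij}=\frac{\tau}{a_1b_2}\,\big(sa_1I_{012i}+sb_2I_{012j}+\omega I_{02ij}\big)+\mathcal O(\epsilon).
$$
This agrees with [3], as do $\Pi_i$ and $\Pi_q$. For $+-$ and $q\bar q$ we compared the coefficient of each transcendental function at the point $s=1$, $(a_1,a_2,A,\bar A)=(1,6,2,3)$, $(b_1,b_2,B,\bar B)=(2,1,2,1)$. They agree, up to the overall sign and labeling conventions of the quark current.

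- **Small mass.** For $m_j=0$ and $m_i\to0$, the bracket in the preceding formula acquires the extra term $cI_{0ij}$. On inserting Eqs. (4.10) and (4.13), all logarithms of $m_i$ cancel. The massless result is recovered, including its constant term.

## 5 Analytic continuation

The polynomial $\mathcal F$ is linear in $\tilde s,\tilde a_1,\tilde a,\tilde b_2,\tilde b,\tilde c$, with nonnegative coefficients. The integrals are therefore analytic when these variables lie in the lower half-plane. The prescription $\tilde x=-x-i0$ thus reaches every physical region:

| Lines $i,j$ | Variables with phase $e^{-i\pi}$ |
|---|---|
| both outgoing | all |
| $i$ outgoing, $j$ incoming | $\tilde s,\tilde a_1,\tilde a$ |
| both incoming | $\tilde s,\tilde c$ |

The rational coefficients need no continuation. A logarithm of a ratio is read as the sum of the logarithms of its factors. If $\Sigma$ denotes this sum for the ratio $x$, the continued dilogarithm is [15]

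$$
\mathcal L(x)=\mathrm{Li}_2(1-x)+(\ln x-\Sigma)\ln(1-x).\tag{5.1}
$$

The same rule applies in Eq. (4.14). For two incoming lines $X$ acquires the phase $e^{-2\pi i}$, as in the massless case [3].

Ref. [3] also found that the massless current is unchanged when one of two outgoing lines is made incoming. This fails for two massive lines. With $v=(1-4m_i^2m_j^2/c^2)^{1/2}$,

$$
c\int_0^\infty\frac{dt}M=-\frac1v\Big[\ln\frac{1+v}{1-v}-2\pi i\,\Theta(c)\Big].
$$

Combining this with the phase of $\mathcal T_j(b_2)$ in Eq. (4.15) gives

$$
\mathcal K_{ij}(p_i,p_j)-\mathcal K_{ij}(p_i,-p_j)=\frac{2\pi i}{\epsilon}\Big(1-\frac1v\Big)\mathcal S+\mathcal O(\epsilon^0)\tag{5.2}
$$

for outgoing $p_i,p_j$. This term is the familiar Coulomb phase, and it vanishes in the massless limit $v\to1$.

## 6 Conclusions

We have extended the one-loop double soft currents of QCD to hard partons of arbitrary mass. The results cover gluons and quarks, all helicities, any number of hard partons and all physical regions. The reduction to scalar integrals is exact in $\epsilon$, and the integrals are given through finite order in terms of dilogarithms. This determines the leading double soft behavior of one-loop amplitudes with heavy quarks, which enters their production at N³LO.

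Integrating the current over the soft phase space will require higher orders in $\epsilon$ of the triangles, the boxes and $\hat I_{012ij}$. These are defined by Eqs. (4.4) and (4.9), but we have not expanded them. The two-loop single soft current with massive partons is also still needed.

## A Terms with a single attachment

The expectation value of $\chi$ is the one-loop source divided by $s$. It couples to line $i$ through $-p_i^\mu/(p_i\cdot Q)$. To find the source, insert a probe field $\delta\mathcal A$ of momentum $-Q$, with vertex $\delta V=L\cdot\delta\mathcal A-2Q\wedge\delta\mathcal A$. Write $\Delta=q_1-q_2$.

**Gluons.** We trace $\delta V$ with $V_1V_2/(D_0D_1D_2)+V_{12}/(D_0D_2)$. Using $\langle L\rangle_{012}=\Delta\,(I_{012}+2I_{02}/s)$, the terms with spin couplings sum to

$$
\eta\,\Delta\cdot\delta\mathcal A\;\big[-4(sI_{012}+2I_{02})+4sI_{012}+8I_{02}\big]=0 .
$$

In the second-order formalism the spin terms of the quark loop are proportional to the same sum.

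The gluon, ghost and quark loops therefore leave a scalar loop with weight $(1-\epsilon)C_A-2T_Fn_f$. We average $\kappa_1\kappa_2$ over the $d-2$ transverse directions and drop scaleless terms. The scalar loop becomes

$$
\frac{2\epsilon\,\eta}{1-\epsilon}\Big\langle L^\mu\Big(1+\frac{D_1}s\Big)\Big\rangle_{02}=\frac{\epsilon\,\eta\,\Delta^\mu\,I_{02}}{(1-\epsilon)(3-2\epsilon)},
$$

which gives $\Pi_i$.

**Quarks.** Three terms multiply the tree current.

- The background-gauge self-energy gives
$$
I_{02}\Big[C_A\Big(4-\frac{1-\epsilon}{3-2\epsilon}\Big)-4T_Fn_f\frac{1-\epsilon}{3-2\epsilon}\Big].
$$
- The vertex with two gluon propagators has color factor $-C_A/2$. The two terms of $\delta V$ contribute $-I_{02}$ and $4I_{02}$ to it.
- The vertex with two quark propagators is the standard on-shell form factor, $-(C_F-C_A/2)(2-\epsilon+2\epsilon^2)I_{02}/\epsilon$.

Their sum is Eq. (3.19).

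## B Expansion of the master integrals

**The box $01ij$.** Let $M_0=m_i^2$ if $m_i>0$, and $M_0=\tilde ct$ otherwise. In Eq. (4.9) split $M^\epsilon=M_0^\epsilon+(M^\epsilon-M_0^\epsilon)$.

The second part has no endpoint singularity. It is evaluated with

$$
\int_0^\infty\frac{dt\,\ln(1+xt)}{t(1+t)}=\zeta_2-\mathcal L(x).
$$

In the first part, write the difference quotient as an integral over $x\in[0,1]$ and integrate over $t$. With $z=1-\tilde b_2/\tilde b$, its contribution to $-\epsilon\,a_1bI_{01ij}/N$ in the two cases is

$$
\Big(\frac{\tilde a_1}{m_i}\Big)^{-2\epsilon}\int_0^1\frac{dx\,x^{-1-2\epsilon}}{1-zx},\qquad \frac{\Gamma^2(1+\epsilon)}{\Gamma(1+2\epsilon)}\Big(\frac{\tilde a_1\tilde b}{\tilde c}\Big)^{-\epsilon}\int_0^1dx\,[x(1-zx)]^{-1-\epsilon}.
$$

These two $x$-integrals expand as

$$
-\frac1{2\epsilon}-\ell+2\epsilon\,\mathrm{Li}_2(z),\qquad -\frac1\epsilon-\ell+\epsilon\Big(2\,\mathrm{Li}_2(z)+\frac{\ell^2}2\Big).
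$$

Adding the two parts gives the last lines of Eqs. (4.10) and (4.11).

**The box $012i$.** Use the projective form of Eq. (4.4) with $z_i=1$ and $z_2=t$, and integrate over $z_0$ and $z_1$. With $C=m_i^2+\tilde at$,

$$
I_{012i}=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\int_0^\infty dt\,C^\epsilon\,\frac{(\tilde st)^{-1-2\epsilon}H(\tilde st^2/C)-\tilde a_1^{-1-2\epsilon}H(\tilde a_1t/C)}{\tilde a_1-\tilde st},
$$

where

$$
H(y)=\int_0^\infty dx\,\frac{(x+y)^{2\epsilon}}{(1+x)^{1+\epsilon}}=\mathrm B(1+2\epsilon,-\epsilon)\Big[1+2\epsilon^2\big(\mathcal L(y)-\zeta_2\big)+\dots\Big].
$$

The $\epsilon^2$ term matters only at the pole from $t\to\infty$, where $y=\tilde a_1/\tilde a$. The rest is

$$
\int_0^\infty dx\,(1+yx)^\epsilon\,\frac{x^{-1-2\epsilon}-1}{1-x}=-\frac3{2\epsilon}-\ln y+5\zeta_2\,\epsilon+\dots,\qquad y=\frac{\tilde a\tilde a_1}{m_i^2\tilde s}.
$$

This follows on splitting the fraction as $x^{-1-2\epsilon}+(x^{-2\epsilon}-1)/(1-x)$. The result, Eq. (4.10), is also the soft limit of the corresponding divergent box in [16].

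**The integrals $02i$ and $02ij$.** For massive lines these are finite. At $\epsilon=0$, integrating projectively over $z_0$, and for the box also over $z_2$, gives Eqs. (4.10) and (4.12).

For $m_j=0$, integrate first over $z_j$ and set $z_i=z_0t$. The pole comes from $z_0\to0$, and

$$
I_{02ij}=-\frac1\epsilon\int_0^\infty dt\,\frac{(m_it)^{2\epsilon}}{(\tilde s+\tilde at)^{1+2\epsilon}\,(\tilde b+\tilde ct)}+\mathcal O(\epsilon).
$$

The substitution $x=\tilde at/(\tilde s+\tilde at)$ gives Eq. (4.13).

**The triangles $nij$.** For two massive lines, Eq. (4.9) can be expanded under the integral. For $m_j=0$, the integrals $I_{0ij}$ and $I_{2ij}$ are beta functions, and $I_{1ij}$ follows from

$$
\int_0^\infty dt\,(1+t)^{\epsilon-1}(t+x)^{-2\epsilon}=\frac1\epsilon+2\epsilon\,\mathcal L(x)+\dots
$$

## References

[1] S. Catani and M. Grazzini, *The soft-gluon current at one-loop order*, arXiv:hep-ph/0007142.

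[2] L. J. Dixon, E. Herrmann, K. Yan and H. X. Zhu, *Soft gluon emission at two loops in full color*, arXiv:1912.09370.

[3] Y. J. Zhu, *Double soft current at one-loop in QCD*, JHEP 02 (2026) 018, arXiv:2009.08919.

[4] S. Catani and L. Cieri, *Multiple soft radiation at one-loop order and the emission of a soft quark–antiquark pair*, arXiv:2108.13309.

[5] M. Czakon, F. Eschment and T. Schellenberger, *Revisiting the double-soft asymptotics of one-loop amplitudes in massless QCD*, arXiv:2211.06465.

[6] M. Czakon, *Double-real radiation in hadronic top quark pair production as a proof of a certain concept*, arXiv:1101.0642.

[7] A. Liu, Z. Liu and J. Zhang, *All-multiplicity soft-gluon exponentiation and connected color correlations in QCD*, arXiv:2612.24702.

[8] I. Bierenbaum, M. Czakon and A. Mitov, *The singular behavior of one-loop massive QCD amplitudes with one external soft gluon*, arXiv:1107.4384.

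[9] G. Bell, A. Broggio, S. Edelmann, A. Ferroglia and R. Rahn, *On the one-loop soft-gluon current with massive quarks*, arXiv:2612.49204.

[10] S. Catani, S. Dittmaier and Z. Trócsányi, *One-loop singular behaviour of QCD and SUSY QCD amplitudes with massive partons*, arXiv:hep-ph/0011222.

[11] R. Brüser, Z. L. Liu and M. Stahlhofen, *Three-loop soft function for heavy-to-light quark decays*, arXiv:1911.04494.

[12] L. F. Abbott, Nucl. Phys. B 185 (1981) 189; L. F. Abbott, M. T. Grisaru and R. K. Schaefer, Nucl. Phys. B 229 (1983) 372.

[13] F. A. Berends and W. T. Giele, *Multiple soft gluon radiation in parton processes*, Nucl. Phys. B 313 (1989) 595; A. A. Rosly and K. G. Selivanov, arXiv:hep-th/9611101.

[14] Z. Bern, L. J. Dixon and D. A. Kosower, *Dimensionally regulated pentagon integrals*, arXiv:hep-ph/9306240.

[15] W. Beenakker and A. Denner, Nucl. Phys. B 338 (1990) 349.

[16] R. K. Ellis and G. Zanderighi, *Scalar one-loop integrals for QCD*, arXiv:0712.1851.
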